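\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,array,booktabs,longtable,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\SO{{\rm SO}}\def\Sp{{\rm Sp}}
\def\Spin{{\rm Spin}}\def\Ad{{\rm Ad}}\def\CC{{\mathbb C}}
\DeclareMathOperator{\hd}{hd}\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Spec}{Spec}
\newcommand{\La}{\Lambda}
\newcommand{\ul}{\underline}
\newcommand{\h}[1]{\,[\mathbf{#1}]}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\half}{\tfrac12}
\newcommand{\sli}{\rightsquigarrow}

\title[Simple groups with complete intersection invariant ring]{The classification of representations of simple groups with complete intersection invariant ring}
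\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all representations of all connected simple complex algebraic groups whose invariant ring is a complete intersection. Such lists were available for irreducible representations and for $\SL_n$. We also correct the list for $\SL_n$: it lacks two representations of $\SL_8$, whose invariant rings are singular hypersurfaces. Our main tool is a bound on the Betti numbers of modules of covariants, obtained from Koszul complexes. It proves the complete intersection property without knowledge of generators or relations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a connected simple algebraic group over $\CC$, let $W$ be a finite-dimensional $G$-module and put $A=\CC[W]^G$. The homological dimension $\hd(A)$ is the minimal number of generators of $A$ minus its Krull dimension. The ring $A$ is \emph{regular} if $\hd(A)=0$, a \emph{hypersurface} if $\hd(A)\le1$, and a \emph{complete intersection} (ci.) if $\hd(A)$ relations suffice to define it. We apply these words to $W$ as well.

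The regular modules are known for all simple groups~\cite{KPV,Sw1,AG}. Complete intersections have been classified in two situations. Nakajima~\cite{Na} treated irreducible $W$. For $G=\SL_n$, Shmel'kin~\cite{Sh} treated all modules except six cases, which were settled by Braun; the resulting table is~\cite[Thm.~1]{Br}. Here we solve the problem for every simple group and every module.

We take $G$ simply connected and ignore trivial summands. The standard module is $V$; it has dimension $N$ for $\Spin_N$ and is a smallest nontrivial module for the exceptional groups. We write $\La^k$, $S^k$, $S_\lambda$ for its exterior, symmetric and Schur powers, $\La^k_0$ and $S^2_0$ for the traceless parts, and $\Ad$ for the adjoint module. The spin module is $\Delta$; for even $N$ this means one of the half-spin modules $\Delta^\pm$. The symbol $k\ul U$ stands for any sum of $k$ modules each of which is $U$ or $U^*$, and $k\ul\Delta$ for any sum of $k$ spin or half-spin modules.

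\begin{introthm}\label{main}
The ring $\CC[W]^G$ is a complete intersection if and only if, up to an automorphism of $G$, the module $W$ is a submodule of an entry of the following table. Numbers in square brackets are homological dimensions. For odd $n$, the modules $4V+\La^2+(\La^2)^*$ and $2V+(\La^2)^*+S^2$ and their duals are to be omitted from the entries marked $\dagger$.
\end{introthm}

{\small\renewcommand{\arraystretch}{1.25}
\begin{longtable}{l>{\raggedright\arraybackslash}p{0.71\textwidth}}
\toprule
$\SL_2$ & $4V$, $2V{+}S^2$, $V{+}2S^2$, $3S^2$, $V{+}S^3$, $S^2{+}S^3$, $2S^3$, $V{+}S^4$, $S^2{+}S^4$, $2S^4$, $S^5$, $S^6$\\
$\SL_n$, $n\ge3$ & $nV{+}nV^*$, $(n{+}1)V{+}(n{-}1)V^*$, $V{+}V^*{+}\Ad$, $\ul V{+}2\ul{S^2}$, $aV{+}(n{-}a)V^*{+}S^2$ $(a\le2)$\\
$\SL_n$, $n\ge4$ & $aV{+}(n{+}2{-}a)V^*{+}\La^2$ $(2\le a\le4)$, $(4\ul V{+}2\ul{\La^2})^\dagger$, $(2\ul V{+}\ul{\La^2}{+}S^2)^\dagger$\\
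$\SL_3$ & $3\ul{S^2}$, $S^2{+}\Ad$, $2\Ad$, $\ul V{+}S^3$\\
$\SL_4$ & $S^3$, $6\La^2$, $V{+}4\La^2$, $2\ul V{+}3\La^2$, $V{+}S_{(2,2)}$, $\La^2{+}S_{(2,2)}$, $3\La^2{+}S^2$, $2\La^2{+}\Ad$\\
$\SL_5$ & $\ul V{+}3\ul{\La^2}$\\
$\SL_6$ & $2\ul V{+}\La^2{+}\La^3$, $3V{+}3V^*{+}\La^3$, $4V{+}2V^*{+}\La^3$, $3\ul{\La^2}\h0$, $2\La^3\h0$, $S^2{+}\La^3\h0$\\
$\SL_7$ & $3\ul V{+}V^*{+}\La^3$, $\ul{\La^2}{+}\La^3$\\
$\SL_8$ & $2\ul V{+}\La^3$, $\La^4\h0$, $3\La^2\h1$, $2\La^2{+}\La^6\h1$\\
$\SL_9$ & $\La^3\h0$\\
\midrule
$\Sp_{2n}$, $n\ge2$ & $(2n{+}2)V\h1$, $4V{+}\La^2_0\h n$, $2V{+}\Ad\h n$\\
$\Sp_4$ & $2V{+}2\La^2_0\h1$, $V{+}3\La^2_0\h1$, and the entries for $\Spin_5$\\
$\Sp_6$ & $3V{+}\La^3_0\h1$, $\La^2_0{+}\La^3_0\h1$, $2\La^2_0\h0$, $2\La^3_0\h0$\\
$\Sp_8$ & $2\La^2_0\h1$, $\La^4_0\h0$\\
\midrule
$\Spin_N$, $N\ge5$ & $NV\h1$, $V{+}S^2_0\h1$, $2V{+}\Ad\h{\lfloor N/2\rfloor}$\\
$\Spin_7,\dots,\Spin_{14}$ & $qV{+}s\ul\Delta$ with $s\ge1$ and $q+\frac s8\dim\Delta=N-2$\\
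$\Spin_7$ & $\Delta{+}\Ad\h1$\\
$\Spin_{16}$ & $\Delta\h0$\\
\midrule
$G_2$ & $4V\h1$, $V{+}\Ad\h1$\\
$F_4$, $E_7$ & $3V\h1$, $\Ad\h0$\\
$E_6$ & $4\ul V\h1$, $\Ad\h0$\\
$E_8$ & $\Ad\h0$\\
\bottomrule
\end{longtable}}

The homological dimensions in the family $qV+s\ul\Delta$ are given in Proposition~\ref{prop:index}. For one member, $(\Spin_{10},3\Delta^++\Delta^-)$, we only show that the value is $2$ or $3$.

For $\SL_n$, our list differs from~\cite[Thm.~1]{Br} in two places. The modules
$$(\SL_8,3\La^2),\qquad(\SL_8,2\La^2+\La^6)$$
are missing there. Each has an invariant ring with $22$ generators and one relation. Conversely, the range $r\le n$ stated there for $(n+1)V+rV^*$ has to be $r\le n-1$. We therefore prove the necessity part anew for all groups other than $\SL_2$, starting from Nakajima's theorem. From~\cite{Sh,Br} we take the case of $\SL_2$ and the fact that the $\SL_n$-entries without brackets are ci. The entries marked $\h0$ are regular by~\cite{Sw1,AG}.

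Outside type $A$, some entries are classical, and $(G_2,4V)$ and $(\Spin_7,5\Delta)$ are due to Schwarz~\cite{Sw2}. The modules of Proposition~\ref{prop:index} have the same Dynkin index as $\Ad$. They appear in supersymmetric gauge theory, where generators and relations were proposed on physical grounds~\cite{CSS,GN}. Hilbert series for sums of $\Ad$ and standard modules were computed in~\cite{HMT}. Excluding modules by means of slices is the method of~\cite{KPV,Sw1,Na,Sh}. The complexes we use are those of \v Spenko and Van den Bergh~\cite{SV}, who applied them to non-commutative resolutions. Our observation is that in borderline cases they force polynomial growth of Betti numbers.

Section~\ref{sec:tools} collects the tools. Section~\ref{sec:single} treats six single modules and Section~\ref{sec:serial} the families; together they prove sufficiency. Necessity is proved in Section~\ref{sec:excl}.

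\section{The basic tools}\label{sec:tools}

For a finitely generated graded $A$-module $M$, put $b_i(M)=\dim\Tor^A_i(M,\CC)$. The \emph{complexity} $\cx M$ is the least integer $c\ge0$ with $b_i(M)=O(i^{c-1})$, or $\infty$ if there is none. For any reductive group we set $c(W)=\cx_A\CC$. By theorems of Tate and Gulliksen, see~\cite[Sec.~8.1]{Av},
$$c(W)=\hd(A)\ \text{ if $A$ is ci.,}\qquad c(W)=\infty\ \text{ otherwise.}$$

\subsection{Slices and obstructions}

If $v\in W$ has a closed orbit and stabilizer $H$, the \emph{slice} at $v$ is the $H$-module $W-\mathfrak g/\mathfrak h$. We write $W\sli U$ if $U$ arises from $W$ by repeatedly taking slices and summands. We often take $v$ generic in a summand; the stabilizers can then be found in~\cite{PV,SK}. A sum of weight vectors also has a closed orbit if its weights satisfy a linear relation with positive coefficients and no two weights from the same irreducible summand differ by a root~\cite{DK}.

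\begin{lemma}\label{le:her}
If $W\sli U$, then $c(U)\le c(W)$.
\end{lemma}

\begin{proof}
For slices this follows from Luna's theorem~\cite{Lu}, compare~\cite[Le.~4.1]{LSS}. The invariant ring of a summand is an algebra retract of $A$, so its $\Tor(\CC,\CC)$ is a summand of $\Tor^A(\CC,\CC)$.
\end{proof}

The following obstructions are standard.

\begin{lemma}\label{le:obs}
Let $H$ be reductive and let $B=\CC[U]^H$ be ci.\ of dimension $d\ge1$.
\begin{enumerate}
\item If $H$ is finite, its image is generated by elements $g$ with ${\rm rank}(g-1)\le2$.
\item $B$ has at most $2d-1$ minimal generators.
\item Any $k$ linearly independent quadratic relations among the generators of lowest degree, for some positive grading, generate an ideal of height $k$.
\item Let $H$ be a torus and $\lambda$ a cocharacter such that the weights of $U$ in $\ker\lambda$ span $\ker\lambda$ as a convex cone. Then $U$ cannot have two weights on one side of $\ker\lambda$ and three on the other, counted with multiplicity.
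\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is~\cite{KW}. Part (2) holds for every rational ci.\ singularity, compare~\cite{NW}: by Brian\c con--Skoda, $\mathfrak m^d$ lies in a minimal reduction $J$ of $\mathfrak m$, while $\mathfrak m^{\hd B}\not\subset J$. The relations in (3) belong to a minimal system of relations, which is a regular sequence.

If (4) fails, the slice at a generic vector of $U^\lambda$ has a summand $\CC^2+\CC^3$ for a group $H'$ with identity component $\lambda(\CC^*)$. Its quotient has dimension four. Outside the vertex it is the geometric quotient of $(\CC^2\setminus0)\times(\CC^3\setminus0)$, where the stabilizers are finite. A suitable character of $H'$ of infinite order defines a line bundle there. This bundle is nontrivial, since invertible functions upstairs are constant. That contradicts the parafactoriality of local complete intersections of dimension at least four~\cite[XI, 3.13]{SGA}.
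\end{proof}

\subsection{Complexes of covariants}

Let $\rho$ be half the sum of the positive roots. For a regular weight $y$, let $y^+$ be its dominant conjugate and $\ell(y)$ the number of positive roots $\alpha$ with $\pr y{\alpha^\vee}<0$. Put
$$M_y=\big(V(y^+-\rho)\otimes\CC[W]\big)^G,$$
where $V(\chi)$ is the simple module of highest weight $\chi$. For singular $y$ put $M_y=0$. Note that $M_\rho=A$.

Let $x\ne\rho$ be strictly dominant and let $\lambda\neq0$ be a dominant cocharacter. Let $\mathcal B$ be the multiset of weights $\beta$ of $W$ with $\pr\beta\lambda>0$. For $I\subset\mathcal B$ put
$$y_I=x-\sum_{\beta\in I}\beta,\qquad d_I=|I|-\ell(y_I).$$

\begin{lemma}[compare {\cite[Sec.~11.2]{SV}}]\label{le:kos}
There is a finite exact complex $F(x)$ of graded $A$-modules whose terms arise from
$$\bigoplus_{d_I=j}M_{y_I}(-|I|)\qquad\text{in homological degree }j$$
by cancelling some pairs of summands in adjacent degrees with equal $y_I^+$ and equal $|I|$. In particular, $M_x$ is a summand of $F(x)_0$.
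\end{lemma}

\begin{proof}
The subspace $W'=W^{\lambda\le0}$ is stable under the Borel subgroup $B^-$ with negative roots. Twist the Koszul resolution of $\CC[W']$ over $\CC[W]$ by the character $x-\rho$ and apply derived induction from $B^-$ to $G$. By Bott's theorem and~\cite[Ch.~5]{We}, the result is represented by a complex of equivariant free $\CC[W]$-modules whose invariants are as stated.

All weights of the twisted module $\CC[W']$ pair positively with $\lambda$, since $\pr{x-\rho}\lambda>0$. Only weights $w\rho-\rho$ can contribute invariants under derived induction, and these pair nonpositively with $\lambda$. So the complex of invariants is exact.
\end{proof}

\begin{lemma}\label{le:betti}
We have $c(W)\le\sup_x\cx M_x$. Moreover, let $F$ be a finite exact complex with $F_j=F'_j\oplus F''_j$ and $\cx F''_j\le c$ for all $j$.
\begin{enumerate}
\item If $F'_j=0$ for $j\ne0$, then $\cx F'_0\le c$.
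\item If $F'_j=0$ for $j\ne0,l$, where $l\ge2$, then
$b_i(F'_0)=b_{i-l+1}(F'_l)+O(i^{c-1})$.
If also $F'_0\cong F'_l$ as ungraded modules, then $\cx F'_0\le c+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the spectral sequence $E^1_{j,i}=\Tor_i(F_j,\CC)\Rightarrow0$. It gives
$$b_i(F_j)\le\sum_{k>j}b_{i+j-k+1}(F_k)+\sum_{k<j}b_{i+j-k-1}(F_k).$$
Taking $j=0$ and $j=l$ proves (1) and (2). The invariants of the Koszul resolution of $\CC$ over $\CC[W]$ form a finite resolution of $\CC$ by sums of modules $M_x$. So the first claim follows from (1).
\end{proof}

\subsection{Extending systems of generators}

\begin{lemma}\label{le:ext}
Let $A'\subset A$ be a subalgebra generated by $\dim A+1$ elements, among them $f_1,\dots,f_k$. Let $Z\subset\CC^k$ be closed of codimension at least three, not containing the image of $\Spec A$. If $\Spec A\to\Spec A'$ is an isomorphism over $\CC^k\setminus Z$, then $A'=A$.
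\end{lemma}

\begin{proof}
The variety $\Spec A'$ is a hypersurface in some $\CC^k\times\CC^l$, so it is Cohen--Macaulay and meets $Z\times\CC^l$ in codimension at least two. Hence every element of $A$ is regular on it.
\end{proof}

We use two ways to verify the hypothesis. First, let $A'$ be graded and let $f\in A'$ be homogeneous of positive degree. If $A'$ maps onto $A/(f-1)$, then $A'_f=A_f$ by homogenization. Secondly, let $W=W_1+W_2$ and grade $A=\bigoplus A_d$ by the degree in $W_2$. By Luna's theorem, whether $A$ is generated by $A_{\le d}$ near a point of $\Spec A_0$ can be checked on the slice at the corresponding closed orbit in $W_1$.

\section{The single cases}\label{sec:single}

\subsection{The case $(\Sp_8,2\La^2_0)$}

Let $B=\CC[2\La^2]^{\Sp_8}$ be the ring of invariants of two self-adjoint operators $X,Y$ on the symplectic space $\CC^8$. It is a polynomial ring in $\tr X,\tr Y$ over $\CC[2\La^2_0]^{\Sp_8}$, and $\GL_2$ acts on it. Put $K=[X,Y]$.

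\begin{proposition}\label{prop:sp8}
The ring $B$ is a hypersurface whose relation has degree $24$. It is minimally generated by the $\GL_2$-modules, of dimensions $2,3,4,1;5,2,3,1$, with highest weight vectors
\begin{equation}\label{gens}
\tr X,\ \tr X^2,\ \tr X^3,\ \tr K^2;\qquad\tr X^4,\ \tr XK^2,\ \tr X^2K^2,\ \tr K^4.
\end{equation}
\end{proposition}

\begin{proof}
The nonzero weights of $W=2\La_0^2$ are the $\pm e_i\pm e_j$, each taken twice, and $\rho=(4,3,2,1)$. We show that $\cx M_x\le1$ for all $x$.

We first reduce to finitely many $x$, as in~\cite[Thm.~1.6.1]{SV}. Let $r$ be minimal such that $x=\sum a_\beta\beta$ with $0\le a_\beta\le r$. Let $p$ be the least number of coefficients equal to $r$ in such an expression. The pair $(r,p)$ is Weyl invariant. Suppose $r>\half$, and choose $\lambda\ne0$ whose maximum on the polytope $\sum[0,r]\beta$ is attained at $x$. Then $\lambda$ is dominant, and $(a_\beta,a_{-\beta})=(r,0)$ for $\beta\in\mathcal B$. For $\beta\in I$ replace this pair by $(r-1,0)$ or $(0,1-r)$, whichever is nonnegative. This shows that $y_I$ has lexicographically smaller $(r,p)$ for $I\ne\emptyset$. By Lemma~\ref{le:betti}(1), we may assume $r\le\half$.

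Now $\sum x_i\le12$. Since $-1\in G$ acts trivially, $M_x=0$ unless $\sum x_i$ is even. This leaves $x'=(5,4,2,1)$ and $x''=(6,3,2,1)$. Take $\lambda=(1,1,1,1)$ and view $I$ as a set of edges of the doubled complete graph on four vertices. Let $S$ be the set of indices at which $y_I$ is negative, and let $e(S)$ count the edges of $I$ inside $S$. Then
$$\sum_i|(y_I)_i|=12-2\sum_{i\in S}x_i+2e(S)-2e(S^c),\qquad e(S)\le|S|(|S|-1)\le\sum_{i\in S}x_i.$$
So $M_{y_I}$ is free or zero unless $e(S)=\sum_Sx_i$ and $e(S^c)=0$.

For $x'$ this condition forces $I=\emptyset$ or $I=\mathcal B$. In the second case $y_I=(-1,-2,-4,-5)$ and $d_I=12-10=2$. Thus $\cx M_{x'}\le1$ by Lemma~\ref{le:betti}(2).

For $x''$ the weight $y_{\mathcal B}$ is singular. The only other possibility with $I\neq\emptyset$ is $S=\{2,3,4\}$, with
$$y_I=(6-a-b-c,\,-1-a,\,-2-b,\,-3-c),\qquad0\le a,b,c\le2.$$
This is conjugate to $x''$ only for $a=b=c=0$, and then $d_I=6-6=0$. Thus $\cx M_{x''}\le1$ by Lemma~\ref{le:betti}(1), and $W$ is a hypersurface.

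We have $W\sli(\SL_2,3S^2)$, see Subsection~\ref{ss:sp}. Hence $W$ is not regular, $\dim B=56-36=20$, and $M_{x'}$ has infinite projective dimension. The complex $F(x')$ gives $\Tor_{i+1}(M_{x'},\CC)\cong\Tor_i(M_{x'},\CC)(-12)$ for large $i$. Over a hypersurface, two steps of a minimal resolution eventually shift degrees by the degree of the relation. This degree is therefore $24$.

Finally, restrict to $X=\xi\oplus\xi^T$ and $Y=\eta\oplus\eta^T$ with $4\times4$ matrices $\xi,\eta$. By~\cite{DS}, the $21$ elements given by~\eqref{gens} become part of a minimal system of generators for the invariants of $(\xi,\eta)$. So they form a basis of the $21$-dimensional space $B_+/B_+^2$.
\end{proof}

The last paragraph also shows that congruences modulo $B_+^2$ can be checked on $4\times4$ matrices. The same argument applies to the regular ten-dimensional ring $\CC[2\La^2]^{\Sp_6}$, using the generators for two $3\times3$ matrices recalled in~\cite{DS}. That ring is generated by the first four modules in~\eqref{gens}.

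\subsection{The case $(\SL_8,3\La^2)$}

Let $N,P,Q$ be three skew matrices, and put $X=N^{-1}P$, $Y=N^{-1}Q$, $K=[X,Y]$. Let $X_0,Y_0$ be the traceless parts and put $\Gamma=\tr X_0^2\tr Y_0^2-(\tr X_0Y_0)^2$.

\begin{proposition}\label{prop:sl8a}
The ring of invariants is a hypersurface. It is minimally generated by the $15$ coefficients of $\Pf(t_1N+t_2P+t_3Q)$, the six-dimensional $\GL_3$-module generated by $\Phi$, and $\Psi$, where
$$\Phi=(\Pf N)^2\,(3\tr K^2+2\Gamma),\qquad\Psi=(\Pf N)^3\,\big(4\tr K^4-(\tr K^2)^2\big).$$
\end{proposition}

\begin{proof}
Both expressions are unchanged when we add multiples of $N$ to $P$ or $Q$, or multiples of $P$ to $Q$. We show that they have no pole along $\Pf N=0$.

Take a formal arc with parameter $\varepsilon$, transversal to this divisor at a general point. Then $P$ is nondegenerate, also on the kernel of $N$ at $\varepsilon=0$. By Hensel's lemma for $P^{-1}N$, the module $\CC[[\varepsilon]]^8$ splits into summands of ranks $2$ and $6$ that are orthogonal for both $N$ and $P$. Self-adjoint operators in rank $2$ are scalars. After subtracting a multiple of $P$ from $Q$, we therefore have
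$$X=\begin{pmatrix}a&0\\0&X'\end{pmatrix},\quad Y=\begin{pmatrix}0&r\\s&Y'\end{pmatrix},\quad K=\begin{pmatrix}0&r(a-X')\\-(a-X')s&[X',Y']\end{pmatrix}.$$
Here $a,r=O(\varepsilon^{-1})$ and $s,X',Y'=O(1)$. The blocks $b=rs$ and $c=r(a-X')^2s$ are scalars, and $c=a^2b+O(\varepsilon^{-2})=O(\varepsilon^{-3})$. We obtain
\begin{gather*}
\tr K^2=-4c+O(1),\qquad\tr K^4=4c^2+O(\varepsilon^{-3}),\\
\tr X_0^2=\tfrac32a^2+O(\varepsilon^{-1}),\quad\tr Y_0^2=4b+O(1),\quad\tr X_0Y_0=O(\varepsilon^{-1}).
\end{gather*}
Thus $\Gamma=6c+O(\varepsilon^{-2})$, and $\Phi,\Psi$ are polynomials. They are highest weight vectors of weights $(4,2,2)$ and $(4,4,4)$. So the proposed generators span a $\GL_3$-module of dimension $22=\dim A+1$. Let $A'$ be the algebra they generate.

We have $A/(\Pf N-1)=B$, and we compute modulo $B_+^2$. The coefficients of the Pfaffian give the modules of $\tr X,\dots,\tr X^4$, while $\Phi$ and $\Psi$ give $\tr K^2$ and $\tr K^4$. Let $\delta\in\mathfrak{gl}_3$ be the derivative of $N\mapsto N+tP$. Then $\delta X=-X^2$, $\delta Y=-XY$ and $\delta K=-2XK-KX$. Hence
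$$\delta\tr K^2=-6\tr XK^2,\qquad\delta\tr XK^2=-4\tr X^2K^2-3\tr(XK)^2.$$
Put $\tau=\tr X^3YXY$. The Cayley--Hamilton identity for $4\times4$ matrices and its first polarization give $\tr X^4Y^2\equiv0$ and $\tr(X^2Y)^2\equiv-2\tau$. It follows that $\tr X^2K^2\equiv4\tau$ and $\tr(XK)^2\equiv-6\tau$, so $\delta\tr XK^2\equiv\half\tr X^2K^2$.

Now $\delta$ preserves sums of products of at least two traces, and $\delta\Pf N=\half\Pf N\tr X$. So $\delta\Phi$ and $\delta^2\Phi$ supply the two remaining modules of~\eqref{gens}. Thus $A'_f=A_f$ for $f=\Pf N$ and for all its translates under $\GL_3$. Lemma~\ref{le:ext} with $Z=\{0\}\subset\CC^{15}$ gives $A'=A$. The generators are minimal because $B$ is singular.
\end{proof}

\subsection{The case $(\SL_8,2\La^2+\La^6)$}

\begin{proposition}\label{prop:sl8b}
The ring of invariants is a hypersurface with $22$ minimal generators.
\end{proposition}

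\begin{proof}
Write $(P,Q,C)\in2\La^2+(\La^2)^*$ and put $X=PC$, $Y=QC$, $f=\Pf C$. Then $A/(f-1)=B$. If $C$ has rank six, traces of words in $X,Y$ are those of a self-adjoint pair on $\CC^6$. Consider the eleven generators to the right of the semicolon in~\eqref{gens}. Subtract from them, $\GL_2$-equivariantly, the polynomials in the other ten that express them on $\CC^6$. The corrected generators are divisible by $f$. For the module of $\tr X^4$, the quotients span the five coefficients of $\Pf(t_1P+t_2Q)$.

Let $A'$ be generated by $f$, the first ten generators and the eleven quotients. Then $A'_f=A_f$. The relation $R$ of $A'$ arises from that of $B$ by substituting and dividing by $f^j$, where $j$ is the least number of corrected generators in a monomial. By $\GL_2$-symmetry, $R$ has multidegree $(12,12,24-4j)$.

We claim that $j\le3$. The corrected generators vanish at the point $X=\xi\oplus\xi^T\oplus0$, $Y=\eta\oplus\eta^T\oplus0$ of $\Spec B$, where $\xi,\eta$ are general $3\times3$ matrices. This pair is semisimple, so its orbit is closed. Its stabilizer is $\CC^*\times\SL_2$, and the nontrivial part of the slice is $3V+3V^*$ for the quotient group $\GL_2$. The invariants of this module satisfy one $3\times3$ determinantal relation. So $\Spec B$ has multiplicity three at this point, which proves the claim.

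Now put $g=\Pf P$ and grade by the total degree in $Q$ and $C$. The other generators of $A'$ have the following degrees.
$$\begin{array}{c|cccc|cccc}
f&\tr X&\tr X^2&\tr X^3&\tr K^2&\tr X^4&\tr XK^2&\tr X^2K^2&\tr K^4\\\hline
4&1,2&2,3,4&3,4,5,6&6&1,2,3,4&3,4&4,5,6&8
\end{array}$$
As a multiset, these are exactly the degrees of the generators of $B$. The relation of $A'/(g-1)$ has degree $36-4j\ge24$. So the Hilbert series of $A'/(g-1)$ is coefficientwise at least that of $B$. But $A'/(g-1)$ embeds into $A/(g-1)\cong B$, so the two rings agree. Hence $A'_g=A_g$, and likewise for the translates of $g$ under $\GL_2$. Apply Lemma~\ref{le:ext} with $Z=\{0\}\subset\CC^5$.
\end{proof}

\subsection{The case $(\Spin_7,\Delta+\Ad)$}

\begin{proposition}\label{prop:spin7}
The ring of invariants is a hypersurface.
\end{proposition}

\begin{proof}
Grade by the degree in $s\in\Delta$. By Kostant's theorem~\cite{Ko}, $A_d$ is free over $A_0=\CC[\mathfrak g]^G$, and its rank is the dimension of the zero weight space of $S^d\Delta$. The weights of $\Delta$ are $\pm w_1,\dots,\pm w_4$ with $\sum w_i=0$. So the rank is $0$ for odd $d$, and it is $4$ and $12$ for $d=2$ and $d=4$.

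Put $q_k=(s,\xi^{2k}s)$ for $\xi\in\mathfrak g$ and $0\le k\le3$. A regular nilpotent $\xi$ has Jordan type $(7,1)$ on $\Delta$, so for this $\xi$ the four quadrics are algebraically independent. Hence the $q_k$ form a basis of $A_2$, and their ten products extend by two elements to a basis of $A_4$. The algebra generated by $A_{\le4}$ thus has $3+4+2=\dim A+1$ generators.

By Lemma~\ref{le:ext} with $Z=\{0\}\subset\Spec A_0$, it remains to show that $\CC[\mathfrak l+\Delta]^L$ is generated in degrees at most $4$ for every proper Levi subgroup $L$. It suffices to treat the three maximal ones. With subscripts denoting weights of $\CC^*$, the module $\Delta$ restricts as follows. In each case we use the classical first fundamental theorems.

For $\SL_3\times\CC^*$ we get $\CC_3+V_1+V^*_{-1}+\CC_{-3}$. The $\SL_3$-invariants are generated by contractions of weight $0$ and degree at most $2$, two linear forms of weight $\pm3$, and determinants of degree $3$ and weight $\pm3$. A product of two determinants of opposite weights is a polynomial in the contractions.

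For $\Sp_4\times\CC^*$ we get $V_1+V_{-1}$. The $\Sp_4$-invariants are generated in degrees at most $2$, with weights $0,\pm2$.

For $\SL_2\times\SL_2\times\CC^*$ we get $V'\otimes V''+V''_1+V''_{-1}$. The generating invariants of positive degree for the first and last factors are quadratic. For the middle factor they form trivial modules and two adjoint modules. Together with the adjoint module from $\mathfrak l$, these give scalar products and one determinant.

In all three cases, degrees at most $4$ suffice.
\end{proof}

\subsection{The case $(\Spin_8,5V+\Delta)$}

\begin{proposition}\label{prop:spin8}
The ring of invariants is a hypersurface.
\end{proposition}

\begin{proof}
Grade by the degree in $\Delta$. Then $A_0$ is the polynomial ring in the $15$ entries of the Gram matrix. The module $S^2\Delta$ is the sum of $\CC$ and one half of $\La^4$. The covariants of type $\La^4$ of five vectors are generated by their exterior products and the Hodge duals of these. So $A_2$ has $1+5$ generators over $A_0$, and $A_{\le2}$ generates an algebra with $21=\dim A+1$ generators.

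Over a Gram matrix of rank four, the slice is $(\SL_2\times\SL_2,\,V'\otimes V''+2V'+2V'')$. Its invariants are generated by brackets, which have degree at most two in $2V'+2V''$. Rank five gives a slice of this module. Apply Lemma~\ref{le:ext} to the set $Z$ of Gram matrices of rank at most three, which has codimension three.
\end{proof}

\subsection{The case $(\Spin_{10},4\Delta^+)$}

The square $s^2$ of a half-spinor is a vector in $V$. Put $f(s_1,s_2)=(s_1^2,s_2^2)$. By~\cite{SK}, the function $f$ is $\SL_2$-invariant and $\{f=1\}\cong\Spin_{10}/G_2$.

\begin{proposition}\label{prop:spin10}
The ring of invariants is a hypersurface. It is generated by the $20$-dimensional $\GL_4$-module $E\cong S_{(2,2)}\CC^4$ with highest weight vector $f(s_1,s_2)$.
\end{proposition}

\begin{proof}
Grade by the degree in $s_3,s_4$. As a $G_2$-module, $\Delta^+$ is the sum of two copies of the octonions. By~\cite{Sw2}, the ring $D=A/(f-1)=\CC[2\Delta^+]^{G_2}$ has dimension $18$ and $4+10+4+1=19$ minimal generators. We claim that the map $E_{>0}\to D_+/D_+^2$ between $19$-dimensional spaces is injective.

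A homogeneous $u$ lies in the kernel if and only if $f^ku\in A_{>0}^2$ for some $k$. So the kernel is stable under the polarization operators that replace $s_1$ or $s_2$ by $s_3$ or $s_4$. If it were nonzero, it would therefore contain $f(s_3,s_4)$. For $s_3=(a,b)$ and $s_4=(c,d)$ with imaginary octonions $a,b,c,d$, this function is proportional to
$$|a|^2|d|^2+|b|^2|c|^2-2(ab,cd).$$
The alternating part of $(ab,cd)$ is a nonzero multiple of the $G_2$-invariant four-form, which is not a polynomial in scalar products. This proves the claim. Now apply Lemma~\ref{le:ext} with $Z=\{0\}\subset\CC^{20}$.
\end{proof}

\section{The serial cases}\label{sec:serial}

\subsection{The spin and exceptional families}

For a $\Spin_N$-module $qV+s\ul\Delta$, put $\sigma=\frac s8\dim\Delta$.

\begin{proposition}\label{prop:index}
The modules $(G_2,4V)$, $(F_4,3V)$, $(E_6,4\ul V)$ and $(E_7,3V)$ are hypersurfaces. The $\Spin_N$-modules $qV+s\ul\Delta$ with $7\le N\le14$, $s\ge1$ and $q+\sigma=N-2$ are ci. Up to automorphisms, they are hypersurfaces except in these cases:
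\begin{enumerate}
\item $\hd=3$ for $(\Spin_{12},2V+2\Delta^+)$;
\item $\hd\in\{2,3\}$ for $(\Spin_{10},3\Delta^++\Delta^-)$;
\item $\hd=2$ for the other modules with $\sigma\in\{2,8\}$, apart from $(\Spin_{10},4\Delta^+)$.
\end{enumerate}
\end{proposition}

Let $\theta$ be the highest root and $h=\pr\rho{\theta^\vee}+1$ the dual Coxeter number. We apply Lemma~\ref{le:kos} with $\lambda=\theta^\vee$. For the modules of the proposition, every weight pairs to $0$ or $\pm1$ with $\alpha^\vee$ whenever $\alpha$ is a long root, and $|\mathcal B|=2h$. The roots orthogonal to $\theta$ span $\theta^\perp$, and their reflections preserve $\mathcal B$. Hence $\sum_{\mathcal B}\beta=h\theta$.

Put $\|y\|=\max\pr y{\alpha^\vee}$, the maximum being over all long roots. This is Weyl invariant and equals $\pr y{\theta^\vee}$ for dominant $y$. A regular weight with $\|y\|<h$ is conjugate to $\rho$. For a positive long root $\alpha\perp\theta$, put
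$$n_\alpha=|\{\beta\in\mathcal B:\pr\beta{\alpha^\vee}=-1\}|,\qquad\gamma_\alpha=\pr\rho{\theta^\vee-\alpha^\vee}.$$
Call $x$ \emph{critical for $\alpha$} if $\pr x{\theta^\vee-\alpha^\vee}=n_\alpha$.

\begin{lemma}\label{le:level}
Assume that $n_\alpha\le\gamma_\alpha$ for all such $\alpha$, and let $x\ne\rho$ be strictly dominant. Then $\|y_I\|\le\|x\|$. Equality holds only in the following cases.
\begin{enumerate}
\item $I=\emptyset$.
\item $I=\mathcal B$ and $\|x\|=h$. Then $y_I^+=x$ and $d_I=3$.
\item $x$ is critical for some $\alpha$, and $I$ contains all $\beta$ with $\pr\beta{\alpha^\vee}=-1$ and no $\beta$ with $\pr\beta{\alpha^\vee}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\|x\|\ge h$ and let $\alpha$ be a positive long root.

If $\alpha=\theta$, then $|\pr{y_I}{\alpha^\vee}|=\big|m-|I|\big|\le m$, with equality only in cases (1) and (2). In case (2), $y_I=s_\theta x$ and $\ell(y_I)=2h-3$.

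If $\pr\alpha{\theta^\vee}=1$, then $\theta-\alpha$ is a positive long root. So $\pr\beta{\alpha^\vee}\in\{0,1\}$ for $\beta\in\mathcal B$, and these numbers add up to $h$. Since $0<\pr x{\alpha^\vee}<m$, we get $|\pr{y_I}{\alpha^\vee}|<m$.

If $\alpha\perp\theta$, the values $1$ and $-1$ each occur $n_\alpha$ times on $\mathcal B$. Hence
$$|\pr{y_I}{\alpha^\vee}|\le\pr x{\alpha^\vee}+n_\alpha=m-\pr x{\theta^\vee-\alpha^\vee}+n_\alpha\le m-\gamma_\alpha+n_\alpha\le m.$$
Equality throughout gives case (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
To compare $n_\alpha$ with $\gamma_\alpha$, it suffices to take the highest long root in each component of $\theta^\perp$. There is none for $G_2$. For $\Spin_N$ we have $\theta=e_1+e_2$, and $\mathcal B$ consists of $q$ copies of each of $e_1,e_2$ and of $2\sigma$ weights $(\half,\half,\dots)$. The values are as follows.
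$$\begin{array}{c|ccccc}
&F_4&E_6&E_7&\Spin_N,\ \alpha=e_1-e_2&\Spin_{N\ge9},\ \alpha=e_3+e_4\\\hline
n_\alpha&3&4&6&q=N-2-\sigma&\sigma/2\\
\gamma_\alpha&5&6&8&N-4&4
\end{array}$$
For $\Spin_8$ there are three roots $\alpha$. They have $\gamma_\alpha=4$, and the $n_\alpha$ are the multiplicities of $V,\Delta^+,\Delta^-$.

Give noncritical weights \emph{depth} one; critical weights will receive a larger depth. Consider the following property of $x$.
\begin{quote}
$(*)$ If $y_I$ is regular, $\|y_I\|=\|x\|$ and $y_I^+$ has at least the depth of $x$, then $y_I^+=x$. For $\|x\|>h$ all these $I$ have $d_I=0$. For $\|x\|=h$, half of them have $d_I=0$ and half have $d_I=3$.
\end{quote}
Suppose that Lemma~\ref{le:level} applies and that $(*)$ holds for all $x$. By Lemma~\ref{le:betti}(2) and induction, $\cx M_x$ is at most the depth of $x$ when $\|x\|=h$. Then Lemma~\ref{le:betti}(1) and induction on the pair ($\|x\|$, depth) bound every $\cx M_x$, and hence $c(W)$, by the maximal depth. Lemma~\ref{le:level} gives $(*)$ for noncritical $x$.

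\emph{Case 1: all $n_\alpha<\gamma_\alpha$.} No weight is critical, so $c(W)\le1$. This covers the exceptional groups, the modules with $N\ne8$ and $3\le\sigma\le7$, and those with $N=8$ and all multiplicities at most three.

The slice at a generic vector of $V$ replaces $(N,q,\sigma)$ by $(N-1,q-1,\sigma)$. The module $(\Spin_8,6\Delta^+)$ is regular. In view of Propositions~\ref{prop:spin8} and~\ref{prop:spin10}, five modules remain.

\emph{Case 2: $(\Spin_8,4V+2\Delta^+)$ and $(\Spin_{10},6V+\Delta)$.} The critical weights are $x=\rho+ke_1$ with $k\ge1$, and we give them depth two. They satisfy $x_2=q/2$. A set as in Lemma~\ref{le:level}(3) consists of all copies of $e_2$ and of $j\le4$ spin weights. Thus
$$y_I=(x_1-\tfrac j2,\,-x_2-\tfrac j2,\,\dots),$$
and the first two coordinates have the largest absolute values. If $y_I^+$ is critical, these absolute values are $x_1$ and $x_2$. So either $j=0$, or $j=4$ and $k=1$. Accordingly $y_I$ is $(x_1,-x_2,x_3,\dots)$ with $\ell=q$ and $d_I=0$, or $(x_2,-x_1,x_3,\dots)$ with $\ell=q+1$ and $d_I=3$. Both are conjugate to $x$, whose last coordinate is zero. This proves $(*)$, so $c(W)\le2$.

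In Cases 1 and 2, each set $I$ occurring in $(*)$ contains either all copies of a given weight or none.

\emph{Case 3: $(\Spin_{14},4V+\Delta^+)$ and $(\Spin_{12},2V+2\Delta^+)$.} Here $x$ is critical if and only if $x_1,\dots,x_4$ decrease in steps of one. The sets in Lemma~\ref{le:level}(3) are $I=\mathcal B_-\cup J$. Here $\mathcal B_-$ consists of the four weights $(\half,\half,-\half,-\half,\dots)$, whose sum is $(2,2,-2,-2,0,\dots,0)$, and $J$ is any subset of $\mathcal B_0=\{\beta\in\mathcal B:\beta_3+\beta_4=0\}$.

Delete the third and fourth coordinates. This turns $\mathcal B_0$ into the multiset $\mathcal B$ of the module
$$W'=(\Spin_{10},4V+2\Delta^-),\quad\text{respectively}\quad W'=(\Spin_8,2V+4\Delta^-).$$
It turns $y_I$ into the weight $z_J$ attached to $W'$, $J$ and $x'=(x_3,x_4,x_5,\dots)$. Both $\|x\|$ and $h$ drop by four. The module $W'$ satisfies $(*)$ by Case 1, respectively by Case 2 and triality. Define the depth of $x$ as one more than that of $x'$.

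The two deleted coordinates of $y_I$ add up to $\|x\|$, so they are the largest in absolute value. If $y_I^+$ is critical, it follows that $y_I^+=(x_1,x_2,z_J^+)$ and $\|z_J\|=\|x'\|$. So only the sets $J$ occurring in $(*)$ for $x'$ matter. These contain each weight of $W'$ with full multiplicity or not at all. Hence they contain as many $\beta$ with $\beta_3=\half$ as with $\beta_3=-\half$. The deleted coordinates are then $(x_1,x_2)$. So $y_I^+=x$, $\ell(y_I)=\ell(z_J)+4$ and $d_I=d_J$. This proves $(*)$, and $c(W)\le2$, respectively $c(W)\le3$.

\emph{Case 4: $(\Spin_{10},3\Delta^++\Delta^-)$.} The critical weights are $x=(k+4,k+3,k+2,k+1,x_5)$ with $k\ge\half$ and $|x_5|\le k$. We proceed as in Case 3, but now $\mathcal B_-$ has sum $(2,2,-2,-2,1)$. The multiset $\mathcal B_0$ has six weights with last coordinate $-\half$ and two with last coordinate $\half$. Let $J$ contain $j_1$ of the former and $j_2$ of the latter, and put $j=j_1+j_2$. Deleting two coordinates from $y_I$ leaves
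$$z=\big(k+2-\tfrac j2,\ k+1-\tfrac j2,\ x_5-1+\tfrac{j_1-j_2}2\big).$$
If $y_I^+$ is critical, the two largest absolute values in $z$ are $k+2$ and $k+1$. At least one of them occurs in the first two places, so $j\in\{0,2,4k+4,4k+6\}$. Checking the last coordinate leaves the following possibilities.
$$\begin{array}{c|c|c|c}
(j_1,j_2)&\text{condition}&z&d_I\\\hline
(0,0)&x_5>-k&(k+2,\,k+1,\,x_5-1)&0\\
(0,2)&x_5=-k&(k+1,\,k,\,-k-2)&0\\
(6,0)&k=x_5=\half&(-\half,-\tfrac32,\tfrac52)&3\\
(6,2)&k=-x_5=\half&(-\tfrac32,-\tfrac52,\half)&3
\end{array}$$
For $\|x\|>h$, all critical terms with $\|y_I\|=\|x\|$ thus lie in degree zero. By Lemma~\ref{le:betti}(1), it suffices to bound $\cx M_x$ for $\|x\|=h$.

For noncritical $x$ we have $\cx M_x\le1$. Let $M_\pm$ belong to $k=\half$, $x_5=\pm\half$. The critical terms of the complex for $M_+$ are $M_+\oplus M_-$ in degree $0$ and $M_+^2$ in degree $3$. For $M_-$ they are $M_-^2$ in degree $0$ and $M_+\oplus M_-$ in degree $3$. Put $t_i=b_i(M_+\oplus M_-)$. Lemma~\ref{le:betti}(2) gives
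$$t_{i+2}=2b_i(M_+)+O(1),\qquad t_{i-2}=2b_i(M_-)+O(1).$$
So $t_{i+2}-2t_i+t_{i-2}=O(1)$. Hence $t_i=O(i^2)$ and $c(W)\le3$.

\emph{Lower bounds.} For $\sigma=2$, the slice at $q$ generic vectors is $(\SL_2\times\SL_2,4V'+4V'')$, which has $\hd=2$. For $\sigma=8$ we use slices described in Subsections~\ref{ss:sp}--\ref{ss:spin}. The module in (1) leads to $(\SL_6,2V+2V^*+\La^2+\La^4)\sli(\Sp_6,4V+\La^2_0)$. The others lead to a $\Spin_{10}$-module $\Delta^++\Delta^-+2\ul\Delta$, then to an $\SL_5$-module $4\ul V+2\ul{\La^2}$ containing $V+V^*$, and then to $(\Sp_4,4V+\La^2_0)$. Finally, $(\Sp_{2n},4V+\La^2_0)$ has a slice consisting of $n$ independent copies of $(\SL_2,4V)$, so it has $\hd\ge n$.
\end{proof}

\subsection{The symplectic and orthogonal families}

\begin{proposition}\label{prop:rest}
The remaining entries outside type $A$ that are not marked $\h0$ are ci., with the stated homological dimensions.
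\end{proposition}

\begin{proof}
They are slices of $\SL_n$-modules treated by Shmel'kin; we quote the homological dimensions from~\cite[Thm.~1]{Br}.
$$\begin{array}{l|c|l}
\text{module}&\hd&\text{slices}\\\hline
(\SL_{2n},3V+(2n-1)V^*+\La^2)&1&(\Sp_{2n},(2n+2)V)\\
(\SL_{2n},2V+2V^*+\La^2+(\La^2)^*)&n&(\Sp_{2n},4V+\La^2_0)\\
(\SL_N,2V^*+S^2+(\La^2)^*)&\lfloor N/2\rfloor&2V+\Ad\text{ for }\SO_N,\ \Sp_N\\
(\SL_N,NV^*+S^2),\ (\SL_N,V+2S^2)&1&NV,\ V+S^2_0\text{ for }\SO_N\\
(\SL_4,2V+3\La^2),\ (\SL_4,V+4\La^2)&1&2V+2\La^2_0,\ V+3\La^2_0\text{ for }\Sp_4\\
(\SL_6,2V^*+\La^2+\La^3)&1&(\Sp_6,3V+\La^3_0)\\
(\SL_7,\La^2+\La^3)&1&(G_2,V+\Ad),\ (\Sp_6,\La^2_0+\La^3_0)
\end{array}$$
The very last slice is taken at $(\omega,\omega\wedge e_7)$, with $\omega$ nondegenerate on $\CC^6$. All others are taken at a generic vector of one summand. Lemma~\ref{le:her} gives the upper bounds.

The lower bound for $4V+\La^2_0$ was shown above. For $2V+\Ad$, the quotient of the slice at a generic element of $\Ad$ is, up to a smooth factor, a product of $\lfloor N/2\rfloor$ singular quadric cones. No entry of Theorem~\ref{main} marked $\h1$ is regular, by~\cite{Sw1,AG}.
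\end{proof}

With Lemma~\ref{le:her}, this completes the proof of sufficiency in Theorem~\ref{main}.

\section{The excluded cases}\label{sec:excl}

Call a module \emph{listed} if it satisfies the condition of Theorem~\ref{main}. Let $W$ be ci. We show by induction on $\dim G$ that $W$ is listed. The case of $\SL_2$ is known, see~\cite{Sh,Br}, so let $G\ne\SL_2$. By Lemma~\ref{le:her} and induction, every module of a smaller simple group that we reach from $W$ is listed. Also, every irreducible summand of $W$ is ci., so the following theorem applies to it.

\begin{theorem}[\cite{Na,KPV}]\label{thm:irr}
An irreducible ci.\ module of a simple group is regular or, up to duality, one of $(\SL_2,S^5)$, $(\SL_2,S^6)$, $(\SL_4,S^3)$. For $G\ne\SL_2$, the irreducible regular modules are, up to automorphisms, $V$ and $\Ad$ together with
\begin{itemize}
\item $\La^2,S^2$ for $\SL_n$; $\La^3$ for $\SL_6,\dots,\SL_9$; $(\SL_8,\La^4)$; $(\SL_3,S^3)$;
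\item $\La^2_0$ for $\Sp_{2n}$; $(\Sp_6,\La^3_0)$; $(\Sp_8,\La^4_0)$;
\item $S^2_0$ for $\Spin_N$, $N\ge5$; $\Delta$ for $N\le14$ and $N=16$.
\end{itemize}
\end{theorem}

\subsection{Summands with finite generic stabilizer}\label{ss:fin}

Let $W=W_1+U$ with $U\ne0$. By the \emph{rank} of $g$ on a module we mean the rank of $g-1$. A central element has rank zero or at least three. A noncentral element of finite order has rank at least two on every irreducible summand, because its determinant is one.

Let first $W_1=(\SL_4,S^3)$. The stabilizer of the Fermat cubic is finite and nontrivial, and it meets the centre trivially. It acts faithfully and with determinant one on the slice in $S^3$, whose nontrivial part is spanned by the squarefree monomials. So every $g\ne1$ has rank at least four on the slice in $W$. This contradicts Lemma~\ref{le:obs}(1).

In the following cases, the generic stabilizer of $W_1$ is finite and noncentral~\cite{PV}. By Lemma~\ref{le:obs}(1), it contains a noncentral $g$ of rank two on $U$. In particular, $U$ is irreducible.

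Let $W_1$ be $(\SL_9,\La^3)$, $(\SL_8,\La^4)$, $(\Sp_8,\La^4_0)$ or $(\Spin_{16},\Delta)$. If $\alpha(g)\ne1$, then each nontrivial $\alpha$-string in $U$ contributes at least one to the rank. Among the modules of Theorem~\ref{thm:irr}, this leaves $U=V$ or $V^*$, and $g$ acts on $V$ as ${\rm diag}(\zeta,\zeta^{-1},1,\dots,1)$. Its rank on $W_1$ is then $42$, $40$, $28$ or $128$, and its rank on $\mathfrak g$ is at most $30$, $26$, $14$ or $28$, respectively. But the two ranks are equal, since the generic slice of $W_1$ is trivial. So these cases do not occur.

Let $W_1=(\SL_3,S^3)$. The eigenvalues of $g$ on $V$ are the three cube roots of unity. Its ranks on $S^2,\Ad,S^3$ are $4,6,6$, so $U=V$ or $V^*$.

Let $W_1=(\Spin_N,S^2_0)$; for $N=6$ this is $(\SL_4,S_{(2,2)})$. Then $g$ acts on $V$ as a diagonal matrix with $2k$ entries $-1$, where $0<2k<N$. Its rank on $\Ad$ and on $S^2_0$ is $2k(N-2k)\ge4$. On each $\Delta$ it has two opposite eigenvalues of equal multiplicity. This also excludes the modules built from powers of $\Delta$ for $N=6,8$. So $U=V$, or $U=\Delta$ with $N\le6$. All these cases are listed except $U=\Delta$, $N=5$. There the stabilizer has Molien series
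$$\frac1{32}\Big(\frac1{(1-t)^4}+\frac1{(1+t)^4}+\frac{10}{(1-t^2)^2}+\frac{20}{(1+t^2)^2}\Big)=1+5t^4+4t^6+\cdots.$$
This requires at least nine generators in dimension four, contradicting Lemma~\ref{le:obs}(2).

From now on, $W$ has none of the summands $W_1$ treated here.

\subsection{The adjoint summand}\label{ss:ad}

Let $W=\Ad+U$ with $U\ne0$. Then $W\sli(T,U)$ for a maximal torus $T$, and we apply Lemma~\ref{le:obs}(4). If $G=\Spin_N$ with $N\ge5$ and $U=aV$, up to triality, then $\lambda=e_1$ gives $a\le2$. Assume that we are not in this case.

Let $G$ not be of type $A$, and take $\lambda=\theta^\vee$. For each component of the root system $\theta^\perp$, some weight of $U$ in $\ker\lambda$ has nonzero projection to it. By Weyl invariance, these weights span $\ker\lambda$ as a cone. So $U$ has at most two weights on either side. This leaves $U\subset2V$ for $\Sp_{2n}$, $U=\Delta$ for $\Spin_7$, and $U=V$ for $G_2$.

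Let $G=\SL_n$. The cone condition holds for $\lambda=\theta^\vee$ and each of the modules $S^2$, $\La^2$ ($n\ge5$), $\La^3$ ($n\ge6$) and $V+\La^2$ ($n=4$). The numbers of weights on either side are $n-1$, $n-2$, $\binom{n-2}2$ and $3$. It also holds for $\Ad$ and $\lambda=(1,\dots,1,1-n)$, with $n-1$ weights on either side. Any further summand adds weights on both sides. Hence either $n=3$ and $U\in\{S^2,(S^2)^*,\Ad\}$, or $U=aV+bV^*$. The ring $\CC[2V]^T$ has dimension $n+1$ and $2^n$ generators. So $a,b\le1$ by Lemma~\ref{le:obs}(2).

From now on, $W$ does not contain $\Ad$ either.

\subsection{The case $\Sp_{2n}$}\label{ss:sp}

The generic stabilizer of $(\Sp_6,\La^3_0)$ is $\SL_3$. The modules $V$, $\La^2_0$, $\La^3_0$ restrict to $V+V^*$, $V+V^*+\Ad$, $S^2+(S^2)^*$. So if $W=\La^3_0+U$, the list for $\SL_3$ shows that $U$ lies in $3V$, $\La^2_0$ or $\La^3_0$.

Now let $W=aV+b\La^2_0$. If $b=0$, then $a\le2n+2$, because the slice at a generic pair of vectors is $(\Sp_{2n-2},(a-2)V)$. If $b\ge1$, we reach
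$$\Big(\SL_2^n,\ a\sum_iV_i+(b-1)\sum_{i<j}V_i\otimes V_j\Big).$$
For $b=1$ this gives $a\le4$. For $b\ge2$, take the vector with an identity map in each $V_i\otimes V_{i+1}$. Its orbit is closed, and the slice is
$$(\SL_2,\ naV+kS^2),\qquad k=(b-1)\tbinom n2-(n-1).$$
This is listed only if $k=0$ and $na\le4$, or $k+na\le3$. For $n=2$ we get $b=2$, $a\le2$, or $b=3$, $a\le1$, or $b\le5$, $a=0$. For $n\ge3$ we get $b=2$, $a=0$ and $n\le4$. All these modules are listed.

\subsection{The case $\SL_n$}\label{ss:sl}

We first exclude some particular modules. We grade by tensor degree, giving $V$ degree one and $\La^2,S^2$ degree two.
\begin{itemize}
\item For $(n+2)V$, the $\binom{n+2}4$ Pl\"ucker quadrics generate an ideal of height $\binom n2$. This contradicts Lemma~\ref{le:obs}(3).
\item For $5V+\La^2$ with $n\ge4$, consider the $16$ invariants $\omega^{(n-|I|)/2}\wedge v_I$, where $I\subset\{1,\dots,5\}$ and $|I|\equiv n\bmod2$. They have lowest degree and are the coordinates of a pure spinor. The ten quadrics defining the pure spinors generate an ideal of height five, again a contradiction.
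\item For $3V+S^2$, the invariant ring has dimension seven. Bordering the symmetric matrix with $k\le3$ of the vectors on each side and taking determinants gives $1+6+6+1$ minimal generators; for $n=3$ the last is replaced by its square root. This contradicts Lemma~\ref{le:obs}(2).
\item For $(\SL_7,4V+\La^3)$, the slice at $(e_4,\dots,e_7,e_1\wedge e_2\wedge e_3)$ is $(\SL_3,6V)$.
\item Let $n\ge5$ be odd. Put $\omega=\sum_{i\ge2}e_{2i}\wedge e_{2i+1}$, $\omega^*=\sum_{i\ge2}e_{2i}^*\wedge e_{2i+1}^*$ and $\eta=\sum_{i\ge2}e_{2i}e_{2i+1}$. The pairs $(\omega,\omega^*)$ and $(\eta,\omega^*)$ have stabilizers $\SL_3\times\Sp_{n-3}$ and $\SL_3\times\GL_{(n-3)/2}$. Taking the fixed part of the second factor in the slice gives
$$4V+\La^2+(\La^2)^*\sli(\SL_3,5V),\qquad2V+(\La^2)^*+S^2\sli(\SL_3,3V+S^2).$$
This accounts for the omissions marked $\dagger$.
\end{itemize}
Up to duality, three cases remain.

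\emph{Case 1: $W=\La^3+U$ with $6\le n\le8$.} For $n=8$ the generic stabilizer is ${\rm PGL}_3$, and $V$ restricts to $\Ad$. The restriction of $\La^2$ contains $\Ad+S^3$, and those of $S^2$ and $\La^3$ contain the simple module of dimension $27$. So $U\subset2\ul V$.

For $n=7$ the generic stabilizer is $G_2$. Here $\La^2$ restricts to $V+\Ad$, while $S^2$ and $\La^3$ contain the simple module of dimension $27$. So $U\subset4\ul V$ or $U=\ul{\La^2}$, and $U=4V$ was excluded.

Let $n=6$. If $U=\ul{\La^2}+U'$, then $W\sli(\Sp_6,\La^3_0+V+U')$, so $U'\subset2\ul V$. If $U=\ul{S^2}+U'$, the slice for $\SO_6$ is $(\SL_4,S^2+(S^2)^*+U')$. Here $-1\in\SL_4$ acts trivially on $U'$, so $U'=0$. Otherwise $W=k\La^3+aV+bV^*$, and the generic stabilizer of $\La^3$ is $\SL_3\times\SL_3$. For $k=1$, either factor gives $a,b\le4$ and $a+b\le6$. For $k\ge2$, an identity map in the slice leads to $(\SL_3,(2k-3)\Ad+2aV+2bV^*)$. So $k=2$ and $a=b=0$.

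\emph{Case 2: $W=S^2+U$, not as in Case 1.} We reach $(\SO_n,aV+b\Ad+cS^2_0)$, where $a,b,c$ count the summands $\ul V,\ul{\La^2},\ul{S^2}$ of $U$. For $n\ne4$, induction and the exclusions above show that $W$ is listed.

Let $n=4$. If $c\ge1$, the rank argument of Subsection~\ref{ss:fin} gives $c=1$, $b=0$ and $a\le1$. If $c=0$ and $b\ge1$, pass to the maximal torus. Lemma~\ref{le:obs}(4) with $\lambda=e_1$ gives $a+2(b-1)\le2$ if $a\ge1$, and with $\lambda=e_1+e_2$ it gives $b\le3$ if $a=0$. If $b=c=0$, the slice for $\SO_3$ gives $a\le4$. Again $W$ is listed.

\emph{Case 3: $W=aV+bV^*+t\ul{\La^2}$}, with $t=0$ if $n=3$. Put $k=a+b$.

Let $t=0$. We know that $a,b\le n+1$. If $k>2n$, slices at the pairs $(e_i,e_i^*)$ lead to $(\SL_2,5V)$. So $k\le2n$. In particular, $(n+1)V+nV^*$ is not ci.

For $b\ge2$ and $t\ge1$, the slice at $(e_1^*,e_2^*,e_1\wedge e_2)$ gives
\begin{equation}\label{down}
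aV+bV^*+t\La^2\ \sli\ \big(\SL_{n-2},\ (a+2t-2)V+(b-2)V^*+t\La^2\big).
\end{equation}
Let $t=1$, with summand $\La^2$. We know that $a\le4$. By~\eqref{down} and induction, $k\le n+2$ and $b\le n$; for $n=4$ the last bound follows from duality instead.

Let $t\ge2$ and let $n$ be even. Then $W\sli(\Sp_n,kV+(t-1)\La^2_0)$, and Subsection~\ref{ss:sp} shows that $W$ is listed.

Let $t\ge2$ and let $n$ be odd. Suppose first that $W$ or its dual contains $\La^2+V$ or $\La^2+(\La^2)^*$. With $\omega$ nondegenerate on $\CC^{n-1}$, the slice at $(\omega,e_n)$ or at $(\omega,\omega^*)$ is
$$\big(\Sp_{n-1},\ (k+t-2)V+(t-1)\La^2_0\big).$$
So either $t=2$ and $k\le4$, or $n=5$, $t=3$ and $k\le1$. Otherwise we may assume $W=kV^*+t\La^2$. For $t=2$, \eqref{down} gives $k\le4$. For $t\ge3$, take $\omega$ nondegenerate on the span of $e_4,\dots,e_n$. The slice at $(e_2\wedge e_3+\omega,\,e_3\wedge e_1,\,e_1\wedge e_2)$ is
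$$\big(\Sp_{n-3},\ (k+3t-6)V+(t-1)\La^2_0\big).$$
This forces $n=5$, $t=3$ and $k\le1$. In all cases $W$ is listed.

\subsection{The spin and exceptional groups}\label{ss:spin}

Let $G=\Spin_N$ with $N\ge7$ and $W=qV+s\ul\Delta$. If $s=0$, the slice at a generic vector gives $q\le N$. By triality, this also settles the isotypic modules of $\Spin_8$, and for the other modules of $\Spin_8$ we may assume $q,s\ge1$.

Now let $s\ge1$, so that $N\le14$, and suppose that $q+\sigma\ge N-1$. In each case we reach a module that is not listed. For $N=7$, a generic spinor gives $(G_2,5V)$. For $N\ge8$ and $q\ge1$, a generic vector gives the parameters $(N-1,q-1,\sigma)$. So let $N\ge9$ and $q=0$.

For $N=9,11,12,13$ we have $s\ge4,3,3,2$, respectively, and two of the summands are dual to each other. Take a highest weight vector in one and a lowest weight vector in the other. Their stabilizer is $\SL_{\lfloor N/2\rfloor}$, and the slice contains the following module.
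$$\begin{array}{c|c|c|c}
N=9&N=11&N=12&N=13\\\hline
3V+3V^*+2\La^2&2\La^2+2\La^3&2\La^2+2\La^4\ \text{ or }\ \La^2+\La^3+\La^4&\La^2+2\La^3
\end{array}$$
For $N=10$ we have $s\ge5$. A generic vector in the sum of two isomorphic summands has stabilizer $G_2$, and the slice contains $6V$. For $N=14$ we have $s\ge2$. A generic half-spinor has stabilizer $G_2\times G_2$, and the slice contains $V'\otimes V''$. At the identity map in this summand we reach the simple $G_2$-module of dimension $27$. Thus $q+\sigma\le N-2$, and $W$ is listed.

For the exceptional groups, only the modules $k\ul V$ remain. Slices at a generic vector of one summand give
$$(E_7,4V)\sli(E_6,5\ul V)\sli(F_4,4V)\sli(\Spin_8,3V+3\Delta^++3\Delta^-),$$
where the second step applies to every $5\ul V$, and $(G_2,5V)\sli(\SL_3,4V+4V^*)$. The last module of each chain is not listed. This completes the proof of Theorem~\ref{main}.\qed

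\end{document}
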